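\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\bpr}{\noindent{\bf proof:~}}
\newcommand{\epr}{\hfill$\blacksquare$\medskip}
\newcommand{\mP}{\mathbb{P}}\newcommand{\mC}{\mathbb{C}}\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bSi}{\overline{\Sigma}}
\DeclareMathOperator{\reg}{reg}\DeclareMathOperator{\ord}{ord}
\begin{document}
\title{The range of universality in the enumeration of singular plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For large $d$, a universal formula gives the class of the stratum of plane curves of degree $d$ with a marked singular point of a given topological type. We find the exact range of $d$ in which it holds for every Newton-non-degenerate type with at most one multiple tangent, in particular for every semi-quasi-homogeneous type. For $y^m+x^l$, $l\ge m$, the range is $d>l-\lfloor l/m\rfloor$. For arbitrary types we give a necessary and a sufficient bound in terms of the resolution tree. The sufficient bound applies to any number of singular points, and is sharp for ordinary points of multiplicity at least three.
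\end{abstract}
\tableofcontents

\section{Introduction, definitions and results}
\subsection{General settings}
Complex plane curves of degree $d$ form a projective space $\mP^n$, $n=d(d+3)/2$. Fix topological singularity types $D_1,\dots,D_\nu$. Let $\Sigma_d\subset\mP^n$ be the set of reduced curves with exactly $\nu$ singular points, of these types, and let $c$ be its expected codimension. For large $d$ the degree of $\bSi_d$ is a polynomial $T(d)$.

For one singular point, of type $D$, the \emph{lifted stratum} $\tilde\Sigma_d\subset\mP^2\times\mP^n$ is the closure of the set of pairs (singular point, curve). For large $d$ its class is
\[
U(d)=A\,F^{c+2}+B(d)\,F^{c+1}X+T(d)\,F^cX^2 .
\]
Here $X,F$ are the hyperplane classes of the factors, $A$ is a constant and $B$ is a polynomial. The coefficients count the curves whose singular point is fixed, lies on a line, or is free. We say that the formula is \emph{valid in degree $d$} if $\tilde\Sigma_d$ is non-empty, of pure codimension $c+2$, and of class $U(d)$.

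\subsection{The goal of the paper and main results}
Our goal is to find the degrees in which the formula is valid. The closest earlier work is the following.
\begin{itemize}
\item Kerner \cite{Ke1} gave an algorithm that computes $U(d)$ for any given type. For its range he stated the bound $d\ge o.d.-1$, where $o.d.$ is the order of determinacy, and conjectured the bound $c<2d-1$. He treated two singular points in \cite{Ke2}.
\item Universal polynomials for arbitrary collections of types were studied by Kazarian \cite{Ka}, and constructed algebraically by Li and Tzeng \cite{LT} and by Rennemo \cite{Re}. The bound in \cite{LT} is a sum of lengths of jet schemes, and is at least quadratic in the multiplicities.
\item For $c$ nodes, G\"ottsche \cite{Go} conjectured that $c<2d-1$ suffices. Kleiman and Shende \cite{KS} proved this.
\end{itemize}
For higher singularities the exact range is governed neither by the codimension nor by the order of determinacy.

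\begin{Definition}\rm
A type of multiplicity $m\ge2$ is \emph{axial} if it has a Newton-non-degenerate representative with at most one multiple tangent line. In suitable coordinates this representative is a unit times $\prod_{i=1}^m(y-y_i(x))$, where the orders $s_i=\ord y_i$ satisfy
\[
s_1\ge\dots\ge s_m\ge1,\qquad \ord(y_i-y_j)=\min(s_i,s_j)\quad(i\ne j).
\]
We put $\rho=s_2+\dots+s_m$.
\end{Definition}
All semi-quasi-homogeneous types are axial, and so are all types of multiplicity at most three.

\begin{Theorem}\label{exact}
For an axial type the formula $U(d)$ is valid in degree $d$ if and only if $d\ge\lceil\rho\rceil+1$.
\end{Theorem}
The least valid degrees for some series are:
\[
\begin{array}{|l|l||l|l|}\hline
y^m+x^l,\ l\ge m& l-\lfloor l/m\rfloor+1&E_{6k},\ E_{6k+1}&2k+2\\\hline
A_k&\lfloor k/2\rfloor+2&E_{6k+2}&2k+3\\\hline
D_k&\lceil k/2\rceil+1&J_{k,i}&2k+\lceil i/2\rceil+1\\\hline
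\end{array}
\]
For $y^4+x^{40}$ the exact range is $d\ge31$, while the two bounds of \cite{Ke1} ask for $d\ge39$ and $d\ge46$. For $y^m+x^{2m}$ the formula is valid up to codimension about $d^2/4$.

Theorem \ref{exact} follows from two bounds that hold for all types. Let $(C,p)$ be a reduced singular germ. Let $K$ be the set of points blown up in its minimal embedded resolution, including $p$. For $q\in K$, let $m_q$ be the multiplicity of the strict transform of $C$ at $q$, and let $E_q$ be the total transform of the exceptional curve of $q$.

\begin{Definition}\label{inv}\rm
(1) $\omega(D)$ is the minimum of
\[
2\beta+\sum_{q\in K}\left[\binom{u_q+1}2+\binom{w_q+1}2\right]
\]
over the non-negative integers $\beta,u_q,w_q$ for which the divisor $\beta E_p+\sum(u_q+w_q-m_q)E_q$ is effective or zero.

(2) Blow up the first $\kappa\ge1$ points of a smooth germ through $p$, starting with $p$. Let $a$ be the sum of the multiplicities of $C$ at these points. Put $\epsilon=0$ if the strict transform of $C$ meets the last exceptional curve transversally at some point lying on no other exceptional curve, and put $\epsilon=1$ otherwise. Then $\lambda(D)$ is the maximum of $a-\kappa+\epsilon$ over all smooth germs and all $\kappa$.
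\end{Definition}
Both $\omega$ and the set of triples $(\kappa,a,\epsilon)$ are read from the Enriques diagram, so they depend only on the type.

\begin{Theorem}\label{upper}
Let $D_1,\dots,D_\nu$ be arbitrary types, and suppose that $\sum\omega(D_i)<2d$. Then $\bSi_d$ is non-empty, of pure codimension $c$, and of degree $T(d)$. For $\nu=1$ the formula $U(d)$ is valid. If $\sum\omega(D_i)<2d-2$, then $\bSi_d$ is irreducible.
\end{Theorem}

\begin{Theorem}\label{lower}
For an arbitrary type $D$, the formula $U(d)$ is not valid in any degree $d\le\lambda(D)$.
\end{Theorem}

One has $\omega(D)\le c+1$ unless $D=A_{2k}$ (\S\ref{examples}). So for one singular point of any other type, Theorem \ref{upper} contains the range conjectured in \cite{Ke1}. For ordinary points of multiplicities $m_1,\dots,m_\nu$ it gives the range $d>\sum(m_i-1)$.

Theorem \ref{lower} concerns the whole class $U(d)$. For many types the single coefficient $T(d)$ is already wrong just below the threshold.

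\begin{Proposition}\label{degree}
Let $D$ be axial, with $m\ge3$ and $\rho\notin\mZ$, and not the type of $y^m+x^{m+1}$. Then for $d=\lceil\rho\rceil$ the degree of the codimension $c$ part of $\bSi_d$ is less than $T(d)$.
\end{Proposition}
For example, the polynomial of $E_8$ in \cite{Ke1} has the value $144$ at $d=4$, although no quartic has an $E_8$ point. So the determinacy bound of \cite{Ke1} has to be raised by one for some types.

Two questions are left open. We do not determine the exact range for all non-axial types; \S\ref{counter} shows that the formula can fail arbitrarily far beyond $\lambda$. For the axial types excluded in Proposition \ref{degree}, we do not decide when $T(d)$ alone gives the right number below the threshold.

\subsection{Description of the method}
As in \cite{Go,Ru,LT,Re}, the universal formula is a Chern class on a closure $H$ in the Hilbert scheme. The difficulty is that the boundary of $H$ is unknown. We use just two of its properties. First, every limit ideal contains a product of two ideals of small colength and a few maximal ideals. This forces all the superabundance to come from one line. Second, $H$ is invariant under $(x,y)\mapsto(x,y+\varphi(x))$, and these maps move a scheme off the line in enough directions to compensate for the superabundance.

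Bounding the family of superabundant schemes is the strategy used for irreducibility in \cite{GLS}. The obstruction by double lines goes back to \cite{Go,Ke1}.

\subsection{Organization of material}
Section 2 recalls the construction of the formula. Section 3 proves Theorem \ref{upper}. Section 4 proves Theorems \ref{lower} and \ref{exact} and Proposition \ref{degree}.

\section{Preliminaries}
\subsection{On the singularities}\label{schemes}
Let $\pi$ be the blowup of all points of $K$, and let $M=\sum m_qE_q$. The \emph{singularity ideal} of the germ is $I=\pi_*\cO(-M)$. We use the following standard facts \cite[Chapters 3, 4, 8]{Ca}.
\begin{itemize}
\item $I$ contains the equation of $C$, has colength $\sum\binom{m_q+1}2$, and generates $\cO(-M)$. For any weights $u_q\ge0$, the ideal $\pi_*\cO(-\sum u_qE_q)$ has colength at most $\sum\binom{u_q+1}2$.
\item A smooth germ $\Gamma$ meets the scheme of $I$ in degree $\sum_{q\in K\cap\Gamma}m_q$.
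\item Call $g\in I$ \emph{good} if the divisor $\pi^*g-M$ meets the reduced exceptional divisor only transversally and at smooth points. A good element has type $D$ and singularity ideal $I$. Goodness depends only on the class of $g$ in $I/\fm_pI$, and the good classes form a dense open set.
\end{itemize}
For a collection of types, take disjoint unions of such schemes, of total degree $N$. They form a smooth irreducible locally closed subset $H^\circ$ of ${\rm Hilb}^N(\mP^2)$. Its dimension is $\nu$ plus the number of free points of the $\nu$ sets $K$, the roots being counted as free \cite{KP}. Let $H$ be its closure and $\partial H=H\setminus H^\circ$. Then $c=N-\dim H$. In any affine chart, both $H$ and $\partial H$ are preserved by the maps
\[
\tau_\varphi(x,y)=(x,y+\varphi(x)),\qquad\varphi\in\mC[x].
\]

\subsection{The universal formula}
The incidence scheme
\[
Y_d=\{(Z,C):Z\subset C\}\subset H\times\mP^n
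\]
is the zero scheme of a section of the rank $N$ bundle $\cO(d)^{[N]}\boxtimes\cO(1)$. So all its components have dimension at least
\[
e=\dim H+n-N=n-c .
\]
Its fibre over the scheme with ideal $I$ is a projective space of dimension $n-N+h^1(I(d))$.

The top Chern class of the bundle pushes forward to $T(d)F^c$ on $\mP^n$, where $T(d)=\int_Hc_{\dim H}(\cO(d)^{[N]})$. For $\nu=1$ it pushes forward to $U(d)$ on $\mP^2\times\mP^n$. We take these as the definitions of $T$ and $U$. The coefficients are polynomials in $d$, and $A$ is constant because $\cO(d)$ is trivial near a fixed point. By Theorem \ref{upper} they agree with the polynomials obtained by any other method for large $d$.

\subsection{On regularity}
Let $J$ be the ideal sheaf of a finite subscheme of $\mP^2$, possibly empty. Let $\reg J$ be the least $t\ge0$ with $H^1(J(t-1))=0$. For $t\ge\reg J$ this vanishing persists and $J(t)$ is globally generated. The number $\reg J$ is at most the colength of $J$, and it does not increase when $J$ is enlarged.

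Take an affine chart containing the support. Write $P_t$ for the polynomials of degree at most $t$, and $\bar J$ for the ideal of top-degree forms of elements of $J$. Then $\reg J\le t$ means that $P_{t-1}+J=\mC[x,y]$, or equivalently that $\bar J$ contains all forms of degree $t$. Hence
\begin{equation}\label{sub}
\reg(JJ')\le\reg J+\reg J'.
\end{equation}
If a line $\ell$ meets the scheme of $J$ in degree $a$, there is the residual exact sequence
\begin{equation}\label{res}
0\to(J:\ell)(t-1)\to J(t)\to\cO_\ell(t-a)\to0 .
\end{equation}
In particular $a\le\reg J$, and the colength of $J:\ell$ is that of $J$ minus $a$.

\section{The domain of universality}
\subsection{Products of two ideals}
The first lemma is a variant of a classical fact on Hilbert functions, cf.\ \cite{EP}.

\begin{Lemma}\label{one}
Let $J$ have colength $k$ and regularity $r$, with $k\le2r-2$. Then one of the following holds.
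\begin{itemize}
\item[(a)] Some line meets the scheme of $J$ in degree $r$.
\item[(b)] $k=2r-2$, and $\reg(JJ')\le r+\reg J'-1$ for every $J'\neq\cO$.
\end{itemize}
\end{Lemma}
\bpr
Work in a chart containing the supports of $J$ and $J'$. Let $h$ be the Hilbert function of $\mC[x,y]/\bar J$. It is positive exactly for $0\le t<r$, and its sum is $k$. By Macaulay's bound, $h(t)\le1$ with $t\ge1$ implies $h(t+1)\le1$.

Suppose that $h(r-2)+h(r-1)\le2$. Choose a functional $\xi\ne0$ on $\mC[x,y]/J$ vanishing on $P_{r-2}$. The functionals $\xi,x\xi,y\xi$ vanish on $P_{r-3}$, so they lie in a space of dimension at most two. Thus $\ell\xi=0$ for some $\ell$ of degree one. Then $\xi$ vanishes on $J+(\ell)+P_{r-2}$, so $\ell$ meets the scheme in degree at least $r$. This is (a).

Otherwise $r\ge3$ and $h(t)\ge2$ for $1\le t\le r-2$. So $h=(1,2,\dots,2,1)$ and $k=2r-2$. Therefore $J$ contains $Q$ of degree $2$ and $g$ of degree $r-1$ whose top forms satisfy $\bar Q\nmid\bar g$.

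Suppose that $\bar Q,\bar g$ have a common factor. The two curves meet in degree at least $2(r-1)$ in the chart, and also at infinity. By B\'ezout's theorem they share a line $\ell$. The coprime polynomials $Q/\ell$ and $g/\ell$ lie in $J:\ell$, which thus has colength at most $r-2$. Again we get (a).

Suppose that $\bar Q,\bar g$ are coprime. Every form of degree $r-1+\reg J'\ge r$ is then $\bar QG_1+\bar gG_2$, with forms $G_i$ of degree at least $\reg J'$. These lie in $\bar J'$, which gives (b).
\epr

\begin{Lemma}\label{two}
Let $J_1,J_2$ have colengths $k_1,k_2$, with $k_1+k_2\le2k+1$. Then either $\reg(J_1J_2)\le k+1$, or $\reg(J_1J_2:\ell)\le k$ for some line $\ell$.
\end{Lemma}
\bpr
Put $r_i=\reg J_i$ and $\delta_i=2r_i-k_i$. Assume that $\reg(J_1J_2)\ge k+2$. By \eqref{sub} we have $\delta_1+\delta_2\ge3$, say $\delta_1\ge2$.

If $J_1$ is in case (b) of Lemma \ref{one}, then $\delta_1=2$ and $J_2\ne\cO$. Hence $r_1+r_2\ge k+3$ and $\delta_2\ge3$, so $J_2$ is in case (a). After renumbering we may therefore assume that $\delta_1\ge2$ and that $J_1$ is in case (a), with a line $\ell_1$. Since $J_1J_2:\ell_1$ contains $(J_1:\ell_1)J_2$,
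\[
\reg(J_1J_2:\ell_1)\le k_1-r_1+r_2 .
\]
We are done unless $r_2-r_1\ge k+1-k_1$. In that case $\delta_2-\delta_1\ge2k+2-k_1-k_2\ge1$. So $\delta_2\geq 3$ and $J_2$ is in case (a), with a line $\ell_2$. Then
\[
\reg(J_1J_2:\ell_2)\le k_2-r_2+r_1\le k_1+k_2-k-1\le k.
\]
\epr

From now on $\sigma=\lfloor\frac12\sum\omega(D_i)\rfloor$. The hypothesis of Theorem \ref{upper} reads $d\ge\sigma+1$.

\begin{Corollary}\label{dich}
Let $Z\in H$ have ideal $I$. Then either $\reg I\le\sigma+1$, or $\reg(I:\ell)\le\sigma$ for some line $\ell$.
\end{Corollary}
\bpr
By Definition \ref{inv}, the ideal of any $Z\in H^\circ$ contains a product $\fm_{p_1}\cdots\fm_{p_\beta}J_1J_2$ with $2\beta+k_1+k_2\le2\sigma+1$, where $k_i$ is the colength of $J_i$. For fixed $\beta,k_1,k_2$, such an inclusion is a closed condition on
\[
H\times(\mP^2)^\beta\times{\rm Hilb}^{k_1}(\mP^2)\times{\rm Hilb}^{k_2}(\mP^2),
\]
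because $\cO/I$ is locally free over $H$. The projection to $H$ is proper. So every $Z\in H$ admits such an inclusion. Apply Lemma \ref{two} with $k=\sigma-\beta$, and then \eqref{sub}.
\epr

Call $Z\in H$ \emph{aligned} if $\reg I>\sigma+1$. For an aligned $Z$ take $\ell$ as in the corollary. Let $a$ and $b$ be the degrees in which $\ell$ meets the schemes of $I$ and of $I:\ell$. By \eqref{res},
\begin{equation}\label{h1}
b\le\sigma,\qquad\reg I=a,\qquad h^1(I(d))=\max(0,a-d-1)\quad\text{for }d\ge\sigma .
\end{equation}

\subsection{Moving a scheme off a line}
\begin{Lemma}\label{move}
Let $H'$ be $H$ or $\partial H$. The set of $Z\in H'$ for which some line meets the schemes of $I$ and $I:\ell$ in given degrees $a$ and $b$ has dimension at most $\dim H'+2-(a-b)$.
\end{Lemma}
\bpr
Fix $\ell$, and let $S$ be an irreducible locally closed subset of the corresponding locus. It suffices to show that $\dim S\le\dim H'-(a-b)$. After shrinking $S$, all its schemes lie in one affine chart, in which $\ell=\{y=0\}$. Let $\Phi$ be the space of polynomials in $x$ of degree less than $a-b$. We show that $(0,Z)$ is isolated in its fibre under the map
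\[
\Phi\times S\to H',\qquad(\varphi,Z')\mapsto\tau_\varphi Z'.
\]
This gives the required inequality.

If $(\varphi,Z')$ lies in that fibre, the graph $y=\varphi(x)$ meets $Z$ in degree $a$. Let $a_z,b_z$ be the local contributions to $a,b$ of a point $z\in Z\cap\ell$. For small $\varphi$ the graph misses the points of $Z$ off $\ell$, and by semicontinuity it meets $Z$ at $z$ in degree at most $a_z$. So equality holds at every $z$.

Choose $h\in(I:y)_z$ with $\ord_zh(x,0)=b_z$. For small $\varphi$ we have $\ord_zh(x,\varphi(x))\le b_z$. Since $yh\in I_z$, it follows that $\ord_z\varphi\ge a_z-b_z$. Thus $\varphi$ has at least $a-b$ zeros, and $\varphi=0$.
\epr

Let $d\ge\sigma$. Over the points of $H'$ with $h^1(I(d))=0$, the scheme $Y_d$ has dimension at most $\dim H'+n-N$. The remaining points are aligned. By \eqref{h1} and Lemma \ref{move}, the part of $Y_d$ over the aligned points of $H'$ with given $a\ge d+1$ and $b$ has dimension at most
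\begin{equation}\label{bound}
\dim H'+n-N+(b+1-d).
\end{equation}

\subsection{Proof of Theorem \ref{upper}}
Let $d\ge\sigma+1$. By Corollary \ref{dich}, one of $I(d)$ and $(I:\ell)(d-1)$ is globally generated, so $Y_d\ne\emptyset$. Since $b+1-d\le0$, the bounds above show that $Y_d$ has pure dimension $e$ and that no component lies over $\partial H$.

Let $(Z,C)$ be a general point of a component $Y'$. Then $Z\in H^\circ$, and $C$ is a general member of $|I(d)|$. We claim that $Y_d$ is smooth at $(Z,C)$, that $C$ is good at every point of $Z$, and that $C$ is smooth elsewhere.

{\bf Case 1: $\reg I\le d$.} Near $Z$ the scheme $Y_d$ is a projective bundle over $H^\circ$. The sheaf $I(d)$ is globally generated. So the claim follows from \S\ref{schemes} and Bertini's theorem. At most one component is of this kind.

{\bf Case 2: $\reg I>d$.} Now $Z$ is aligned and $a\ge d+1$. As $\dim Y'=e$, the bound \eqref{bound} forces $b=d-1$. In particular $d=\sigma+1$.

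Since $a>d$, we have $C=\ell+C'$, where $C'$ is a general section of the globally generated sheaf $(I:\ell)(d-1)$. So $C'$ does not contain $\ell$, and it is smooth away from $Z$. It meets $\ell$ only at points of $Z$, because $b=d-1$. Hence $C$ is smooth away from $Z$.

Take a chart containing $Z$, with $\ell=\{y=0\}$. Let $f=yh$ be the equation of $C$, and let $z$ be a point of $Z$. We show that
\begin{equation}\label{surj}
P_d+\fm_zI+\mC[x]\,f_y=\mC[x,y].
\end{equation}
By \eqref{sub}, $\reg(\fm_z(I:y))\le\sigma+1\le d$. So $P_{d-1}+\fm_z(I:y)=\mC[x,y]$. Multiplying by $y$, we see that the left side of \eqref{surj} contains the ideal $(y)$. Modulo $y$, the derivative $f_y$ is the non-zero polynomial $h(x,0)$, of degree less than $d$. Division by it proves \eqref{surj}.

Let $\Phi$ be the space of polynomials in $x$ of degree at most some large number. By \eqref{surj}, the map
\[
\Psi:\Phi\times P_d\to\mC[x,y]/\fm_zI,\qquad(\varphi,g)\mapsto g\circ\tau_\varphi,
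\]
is a submersion at $(0,f)$. Modulo $I$, it is the pull-back of the section defining $Y_d$ under $(\varphi,g)\mapsto(\tau_\varphi Z,g)$. So this section is transversal to zero at $(Z,C)$, and $Y_d$ is smooth there.

Moreover $\Psi$ is open near $(0,f)$, and the good classes are dense in $I/\fm_zI$. So $(Z,C)$ is a limit of points of $Y'$ that are good at the point corresponding to $z$. On the finite \'etale cover of $H^\circ$ that orders the singular points, goodness at a given point is a constructible condition. We have just shown that it holds on a dense set, so it holds generically. This proves the claim.

Thus $Y_d$ is generically reduced. At a general point of any component, $C\in\Sigma_d$ and $Z$ is the singularity scheme of $C$. Conversely, each curve of $\Sigma_d$ gives a point of $Y_d$. So $Y_d$ maps birationally onto $\bSi_d$, and for $\nu=1$ onto $\tilde\Sigma_d$. Its class is the top Chern class, which gives $T(d)$ and $U(d)$. For $d\ge\sigma+2$ only Case 1 occurs, and $\bSi_d$ is irreducible.
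\epr

\subsection{Examples}\label{examples}
{\bf Comparison with the codimension.} Take $\beta=0$, $u_q=\lceil m_q/2\rceil$ and $w_q=\lfloor m_q/2\rfloor$. This gives
\[
\omega(D)\le\sum_{q\in K}\left\lfloor(m_q+1)^2/4\right\rfloor .
\]
On the other hand, $c+1$ is the sum of the numbers $\binom{m_q+1}2$, each diminished by one if $q$ is free. Compare the two sums term by term. At $p$ the second is larger by $\lfloor m^2/4\rfloor-1$. At any other point it is at least as large, except at a free point of multiplicity one, where it is smaller by one.

Each such point of $K$ lies on a singular branch, and a branch has at most one of them. So there are at most $\lfloor m/2\rfloor$ of them, and none for $A_{2k-1}$. Hence $\omega(D)\le c+1$ unless $D=A_{2k}$.

\medskip\noindent
{\bf Ordinary points.} For an ordinary $m$-fold point, $\beta=m-2$ and $u_p=w_p=1$ give $\omega\le2m-2$. So Theorem \ref{upper} applies when $d>\sum(m_i-1)$.

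Now let $\nu\ge2$, all $m_i\ge3$, and $d=\sum(m_i-1)$. Choose $\nu$ points on a line $\ell$, and a curve $C'$ of degree $d-2$ with multiplicities at least $m_i-2$ at them. A general $C'$ does not contain $\ell$, as unions of lines show. So $2\ell+C'$ determines the points up to finitely many choices. These curves lie in the image of $Y_d$, and they form a family of dimension at least
\[
2+\nu+\binom d2-1-\sum\binom{m_i-1}2=e+1 .
\]
A general linear system of dimension $c$ thus contains infinitely many non-reduced curves with the prescribed multiplicities. In this sense the bound is sharp.

\section{The region of non-universality}
In this section $\nu=1$, and $p$ is the origin of a fixed chart. Let $\Sigma_{d,p}\subset\Sigma_d$ be the set of curves singular at $p$. Let $V_d\subset\mP^n$ be the closed set of curves that contain some $Z\in H$ supported at $p$.

\subsection{The lower bound}
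\begin{Lemma}\label{crit}
If $U(d)$ is valid in degree $d$, then $V_d=\bSi_{d,p}$. This set has pure dimension $n-c-2\ge1$.
\end{Lemma}
\bpr
By homogeneity under $PGL(3)$, the set $\bSi_{d,p}$ is non-empty, of pure dimension $n-c-2$ and of degree $A$. It is not finite, since no curve is invariant under the (connected) stabilizer of $p$.

Take $d'\gg d$. By the proof of Theorem \ref{upper}, $V_{d'}=\bSi_{d',p}$, and this set also has degree $A$. The inclusion $P_d\subset P_{d'}$ exhibits $V_d$ as a linear section of $V_{d'}$. By the refined B\'ezout theorem \cite[Example 12.3.1]{Fu}, the degrees of all irreducible components of $V_d$ add up to at most $A$.

It remains to see that each component of $\bSi_{d,p}$ is a component of $V_d$. Every curve of $V_d\subset V_{d'}$ has Milnor number at least $\mu(D)$ at $p$. The total Milnor number of a reduced curve is upper semicontinuous. So near a point of $\Sigma_{d,p}$, every curve of $V_d$ is singular only at $p$, with Milnor number $\mu(D)$. Families of plane curve germs with constant Milnor number have constant type \cite{LR}. Hence $\Sigma_{d,p}$ is open in $V_d$, as needed.
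\epr

\noindent{\bf Proof of Theorem \ref{lower}.}
Let $(\kappa,a,\epsilon)$ be a triple as in Definition \ref{inv}, with $d\le a-\kappa+\epsilon$. Suppose that the formula is valid in degree $d$. The stratum is non-empty, so $d\ge m$. If $\kappa=1$, then $a=m$, which forces $d=m$ and $\epsilon=1$. But then the curves of the stratum consist of $m$ distinct lines, for which $\epsilon=0$. Hence $\kappa\ge2$ and $a\ge d+1$.

Take $d'$ large. Identify $P_{d'}$ with the space of $d'$-jets at $p$, and let $\hat V\subset P_{d'}$ be the cone over $V_{d'}$. It has codimension $c+2$, and it is the closure of the set of jets of type $D$.

Give $x,y$ the weights $1,\kappa$. Let $L\subset P_{d'}$ be spanned by the monomials of weight at least $a$. For $f\in L$, let $f_a$ be the part of weight $a$. If $f$ realizes the triple along the germ $y=0$, then $f\in L$, and $\epsilon=1$ means that $f_a(1,t)$ has no simple root. The last condition is closed in $L$.

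The first $\kappa$ points of a smooth germ at $p$ depend on $\kappa-1$ parameters, and coordinate changes permute their choices transitively. Every germ of type $D$ realizes the triple for some choice. So the jets that realize it along $y=0$ have codimension at most $\kappa-1$ in $\hat V$. Let $W\subset L\cap\hat V$ be a component of maximal dimension of their closure. It is a cone.

The monomials $x^{d+1},\dots,x^{a-1}$ lie neither in $L$ nor in $P_d$. So the codimension of $L\cap P_d$ in $L$ is at most $\dim P_{d'}-\dim P_d-(a-d-1)$. Intersecting inside $L$, we find a component $W'$ of $W\cap P_d$ with
\[
\dim W'\ge(n+1)-(c+2)+(a-\kappa-d).
\]
This is positive by Lemma \ref{crit}. Every element of $W'$ is divisible by $y$, as $a>d$. A curve contains only finitely many lines, so rotating the line about $p$ adds one to the dimension. We get an irreducible family in $V_d$ of projective dimension at least
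\[
n-c-2+(a-\kappa+1-d).
\]
If $d\le a-\kappa$, this contradicts Lemma \ref{crit}.

Otherwise $d=a-\kappa+1$ and $\epsilon=1$. Each $f\in W'$ is then congruent to $\alpha x^{d-1}y$ modulo $y^2$, for a constant $\alpha$. So $f_a(1,t)=\alpha t+O(t^2)$, and the absence of simple roots gives $\alpha=0$. The family therefore consists of non-reduced curves and has dimension at least $n-c-2$. This also contradicts Lemma \ref{crit}.
\epr

\subsection{Axial types}\label{axial}
{\bf Proof of Theorem \ref{exact}.} By Theorems \ref{upper} and \ref{lower}, it suffices to show that
\[
\lambda\ge\lceil\rho\rceil\qquad\text{and}\qquad\omega\le2\lceil\rho\rceil+1 .
\]
Put $\kappa=\lceil s_2\rceil$. Adding a general multiple of $x^\kappa$ to $y$, we arrange that $s_1\le\kappa$, without changing the other $s_i$. The number $a=s_1+\rho=\ord f(x,0)$ is an integer.

Use the first $\kappa$ points of $y=0$. The sum of their multiplicities is $\sum\min(s_i,\kappa)=a$. If $s_1=\kappa$, then $a-\kappa=\rho$. If $s_1<\kappa$, then $f_a$ is a multiple of $x^a$, so $\epsilon=1$. In this case $\kappa-1<s_1<\kappa$, whence $\rho\notin\mZ$ and $a-\kappa+1=\lceil\rho\rceil$. In both cases $\lambda\ge\lceil\rho\rceil$.

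By non-degeneracy, the germ has a toric embedded resolution. So the exceptional curves of the minimal resolution are toric, and $I$ is a monomial ideal. The monomial valuation with weights $(1,s)$ takes the value $\sum\min(s_i,s)$ on $f$. Therefore
\begin{equation}\label{mono}
x^iy^j\in I\qquad\text{whenever}\qquad i\ge s_{j+1}+\dots+s_m .
\end{equation}
Put $k_1=\lfloor s_1\rfloor$, $k_2=\lfloor s_2\rfloor$ and $\beta=\lceil\rho\rceil-k_2$. Let $x^iy^j$ be a monomial in the ideal $\fm_p^\beta(y,x^{k_1})(y,x^{k_2})$.
\begin{itemize}
\item If $j=0$, then $i\ge\lceil\rho\rceil+\lfloor s_1\rfloor=s_1+\rho$.
\item If $j=1$, then $i\ge\beta+k_2\ge\rho$.
\item If $2\le j\le m$, then $i\ge\beta-(j-2)\ge s_{j+1}+\dots+s_m$, since $\beta\ge\rho-s_2$ and all $s_i\ge1$.
\end{itemize}
By \eqref{mono}, this ideal lies in $I$. The first $\kappa$ points of $y=0$ belong to $K$. Take $u_q=1$ at the first $k_1$ of them, $w_q=1$ at the first $k_2$ of them, and zero weights elsewhere. The inclusion says that these weights and $\beta$ are admissible in Definition \ref{inv}. So $\omega\le2\lceil\rho\rceil+k_1-k_2\le2\lceil\rho\rceil+1$.
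\epr

\subsection{The degree just below the threshold}
{\bf Proof of Proposition \ref{degree}.} Keep the notation of \S\ref{axial}, with $d=\lceil\rho\rceil$. Then $d\ge\sigma$, $s_1<\kappa$ and $a=d+\kappa-1$. The free points of $K$ are the first $\kappa$ points of $y=0$, so $\dim H=\kappa+1$.

{\bf Step 1: $\dim Y_d\le e$.} Over $\partial H$ this follows from \eqref{bound}, because $b+1-d\le1$. Let $Z\in H^\circ$ be aligned, and let its line contain exactly $\kappa'$ points of $K$. The line meets $Z$ in degree
\[
a'=\sum\min(s_i,\kappa')\le\kappa'+\rho,
\]
so $a'-\kappa'\le d-1$. A nearby graph $y=\varphi(x)$ can meet $Z$ in degree $a'$ only if it passes through these $\kappa'$ points, that is, only if $\varphi$ vanishes to order $\kappa'$. As in Lemma \ref{move}, such schemes therefore have codimension at least $\kappa'-2$. By \eqref{h1}, either $h^1(I(d))=0$ or $h^1(I(d))=a'-d-1\le\kappa'-2$. This proves Step 1.

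So $Y_d$ has pure dimension $e$, and the top Chern class is a combination of all its components with positive coefficients. Each component of $\bSi_d$ of dimension $e$ is the image of one of them. It now suffices to find in the image of $Y_d$ a family of non-reduced curves of dimension $e$.

{\bf Step 2: the non-reduced family.} The valuation with weights $(1,s_1)$ occurs in the minimal resolution, since $s_1\notin\mZ$. So $x^i\in I$ requires $i\ge a$, and $x^iy\in I$ requires $i\ge d$. Hence $y^2$ divides every element of $I\cap P_d$. The $\kappa-2$ monomials $x^{d+1},\dots,x^{a-1}$ are not in $I$, so
\[
\dim(I\cap P_d)\ge n+1-N+\kappa-2 .
\]
Moving the point and the line adds three parameters. This gives at least $n-N+\kappa+1=e$ projective parameters in all.

We must check that a general curve of the family determines the point and the line up to finitely many choices. This holds if $I\cap P_d$ contains the monomial $x^{\lceil s_m\rceil}y^{m-1}$. For then a general element is $y^jh$ with $j<m$ and $y\nmid h$, so that $h(p)=0$. By \eqref{mono}, we only need the inequality $\lceil s_m\rceil+m-1\le d$.

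If $s_m=1$, it holds because $\rho>m-1$. If $s_m\ge2$, it holds because $\rho\ge s_m+2(m-2)$ and $m\ge3$. If $1<s_m<2$, we need $\rho>m$. This is clear when $s_2\ge2$. Otherwise $s_1<2$ and $\rho=m+t-s_1$, where $t=\sum(s_i-1)$. Each edge of the Newton diagram contributes a positive integer to $t$. So either $t\ge2$ and $\rho>m$, or there is a single edge and the type is the excluded one, $y^m+x^{m+1}$.
\epr

\subsection{Several multiple tangents}\label{counter}
For general types the lower bound of Theorem \ref{lower} is not exact, even if all branches are smooth. Fix $i\ge1$ and put $k=3i+2$. Let $D$ consist of $t$ pairs of smooth branches. The two branches of a pair have intersection number $k$, and different pairs are transversal. Then $K$ consists of $p$, with multiplicity $2t$, and of $t$ chains of $k-1$ free double points. Hence
\[
\lambda=2t+3i,\qquad c+2=t(2t+1)+2t(k-1).
\]
Take $d=\lambda+i=2t+4i$. For fixed $i$ and growing $t$ we have $n-c-2=2it+O(1)$.

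Let $G$ be a curve of degree $t+2i$ with an ordinary $t$-fold point at $p$. Its double $2G$ contains the singularity scheme whose chains follow the branches of $G$. So $2G\in V_d$. These doubles form a family of dimension $(2i+1)t+O(1)$. By Lemma \ref{crit}, the formula fails in degree $\lambda+i$ once $t$ is large. Thus beyond the axial types, multiple components of high degree also restrict the range of universality.

\end{document}
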